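# A short proof of the Amini–Peres theorem on shortest-weight paths in random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of a random $d$-regular graph independent exponential weights. Amini and Peres found the asymptotics of the largest number of edges on a shortest-weight path, both from a fixed vertex and over all pairs of vertices. We give a short, elementary proof of their theorem, with better error terms. The upper bound follows from a one-step estimate for a single potential function. Both lower bounds follow from a single greedy search.

## 1. Introduction

Fix $d\ge 3$ and let $n\to\infty$ with $dn$ even. Take a uniformly random $d$-regular graph on $\{1,\dots,n\}$ and give its edges independent exponential weights of mean one. A *geodesic* is a path of minimum weight between its endpoints. Almost surely geodesics are unique. Let $h(u,v)$ be the number of edges of the geodesic from $u$ to $v$, and put
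$$H^*=\max_v h(1,v),\qquad \widehat H=\max_{u,v}h(u,v).$$
We set $h(u,v)=0$ if no path joins $u$ and $v$. This convention is immaterial, since the graph is connected with high probability (w.h.p.).

Throughout,
$$b=d-1,\qquad \lambda=d-2,\qquad \gamma=\frac b\lambda,\qquad f(\alpha)=\alpha\log\frac{\alpha}{\gamma}-\alpha+\frac1\lambda .$$
On $[\gamma,\infty)$ the function $f$ increases from $-1$ to $\infty$. Define $\alpha^*,\widehat\alpha>\gamma$ by $f(\alpha^*)=0$ and $f(\widehat\alpha)=1$.

**Theorem 1.** *Let $(H,\alpha)$ be either $(H^*,\alpha^*)$ or $(\widehat H,\widehat\alpha)$. There is a constant $C=C(d)$ such that:*

*(a) for all large $n$ and all $y\ge0$,*
$$\mathbb P(H\ge \alpha\log n+y)\le C(\gamma/\alpha)^y;$$

*(b) w.h.p.,*
$$H\ge \alpha\log n-C\sqrt{\log n}\,\log\log n .$$

*In particular, $H^*/\log n\to\alpha^*$ and $\widehat H/\log n\to\widehat\alpha$ in probability.*

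### Previous results

The last sentence of Theorem 1 is the main theorem of Amini and Peres [2]. Their argument gives
$$(\alpha-o(1))\log n\le H\le\alpha(\log n+\log\log n)\quad\text{w.h.p.}$$
I know of no other proof. Bhamidi, van der Hofstad and Hooghiemstra [3] had proved a central limit theorem for $h(1,2)$, centred at $\gamma\log n$. For the complete graph, the fixed-vertex result appears in Janson [6], and the all-pairs result is due to Addario-Berry, Broutin and Lugosi [1].

### What is new

The main contribution is the simpler proof. The sharper bounds (a) and (b) are by-products.

For the upper bound, [2] grows two balls until they meet. This requires an intersection lemma, uniform bounds on the tree excess of the balls, and a representation of hopcounts imported from [3]. We instead run one exploration through the whole graph and follow one potential function, which absorbs the effect of cycles. No concentration estimate or exceptional event is needed.

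For the lower bound, [2] treats $H^*$ with a supercritical branching process and a lemma on local tree-likeness. It treats $\widehat H$ with a subcritical branching process, a bound on the size of that process, and a second moment calculation on the graph. A ball-growth estimate is then used to show that the paths found are geodesics. We handle both cases by repeating one greedy search until it succeeds. A first moment count shows that every path the search could return is a geodesic.

Several ingredients are borrowed. The plan of finding a long path of small weight and showing that it is a geodesic comes from [1, 2], and [2] also builds such paths from blocks. Search with limited look-ahead goes back to Karp and Pearl [7]. The combination of cyclic shifts and second moments in Lemma 3 is standard for branching random walks; see McDiarmid [8]. Our potential is a relative of the depth-generating-function martingale for binary search trees [5].

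### The configuration model

Give each vertex $d$ half-edges and pair all half-edges uniformly at random. The resulting multigraph is simple with probability bounded away from zero, and conditioned on being simple it is a uniform $d$-regular graph [4]. This is the only result on random graphs that we use. It reduces Theorem 1 to the same statement for the multigraph, with which we work from now on.

The pairing can be exposed one edge at a time. Call a half-edge *free* if its edge has not been exposed. Whichever free half-edge we select on the basis of the past, its partner is uniform among the other free half-edges. Paths have distinct vertices, and parallel edges are distinguished.

## 2. The upper bound

**Proposition 2.** *Fix $x>1$ and let $\theta=\gamma(x-1)$. Then*
$$\mathbb E\sum_v x^{h(1,v)}=O(n^{1+\theta}).$$

This gives Theorem 1(a). Take $x=\alpha/\gamma$, so that $1+\theta-\alpha\log x=-f(\alpha)$. By Markov's inequality,
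$$\mathbb P(H^*\ge\alpha\log n+y)\le C\,n^{-f(\alpha)}(\gamma/\alpha)^y .$$
For $\alpha=\alpha^*$ this is the claim. For $\alpha=\widehat\alpha$, take a union bound over the $n$ choices of the source vertex.

*Proof of Proposition 2.*

**The exploration.** Dijkstra's algorithm builds the tree of geodesics from vertex $1$ one edge at a time. By the memoryless property, in any fixed multigraph the next edge is uniform among the edges leaving the current tree.

We generate this tree together with the pairing, starting from the single vertex $1$. Call a free half-edge *active* if its vertex is in the tree. At each step, choose a uniform active half-edge and expose its partner.

- If the partner is not active, add the edge and its new endpoint to the tree. Call this a *growth step*.
- If the partner is active, leave the tree unchanged. Call this a *collision*.

Stop when no active half-edge remains. Each edge leaving the tree contains exactly one active half-edge. So, given the multigraph, the next edge added is uniform among these edges, as required. We may therefore identify $h(1,v)$ with the depth of $v$ in the tree.

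**The potential.** Give each active half-edge at a vertex $v$ the *value* $x^{h(1,v)}$. After $i$ steps there are $M_i=dn-2i$ free half-edges. Let $S_i$ be the number of active ones, let $A_i$ be their average value, and put
$$\Phi_i=A_i\,S_i^{-\theta}.$$
Set $A_i=\Phi_i=0$ once no active half-edge remains. Condition on the first $i$ steps, suppose $S_i\ge1$, and drop the index $i$.

A growth step has probability $(M-S)/(M-1)$. It replaces a uniform active half-edge by $b$ half-edges, each with $x$ times its value. There are then $S+\lambda$ active half-edges, of expected total value
$$(S+bx-1)A=(S+\lambda+\lambda\theta)A.$$
So a growth step multiplies $\Phi$, in expectation, by
$$g(S)=\Big(1+\frac{\lambda\theta}{S+\lambda}\Big)\Big(1-\frac{\lambda}{S+\lambda}\Big)^{\theta}<1,$$
where we used $1+z<e^z$ for $z\ne0$.

A collision has probability $(S-1)/(M-1)$. It removes a uniform pair of active half-edges. If any remain, their expected average value is still $A$. So a collision multiplies $\Phi$, in expectation, by
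$$c(S)=\Big(\frac S{S-2}\Big)^\theta\quad(S\ge3),\qquad c(1)=c(2)=0.$$

Thus the conditional expectation of $\Phi_{i+1}$ is $R\,\Phi_i$, where
$$R=\frac{M-S}{M-1}\,g(S)+\frac{S-1}{M-1}\,c(S).$$

**The one-step estimate.** We claim that there is a constant $K\ge4$ such that, whenever $M\ge K$ and $1\le S\le M$,
$$R\le 1+\frac{2\theta+1}{M-1}\le\Big(\frac M{M-2}\Big)^{\theta+1/2}.\tag{1}$$
Since $g<1$, we have $R\le1+(S-1)(c(S)-1)/(M-1)$. Also $(S-1)(c(S)-1)\to2\theta$ as $S\to\infty$. This proves the first inequality for all $S$ above some constant. For each of the finitely many remaining $S$, we have $R\to g(S)<1$ as $M\to\infty$, so the first inequality holds for large $M$. The second follows from $\frac2{M-1}\le\log\frac M{M-2}$.

**Summation.** There are fewer than $K$ steps with $M<K$, and $R\le3^\theta$ always. Since $\Phi_0\le1$, telescoping (1) gives, for a constant $C'$,
$$\mathbb E\,\Phi_i\le C'\,(dn/M_i)^{\theta+1/2}\qquad(0\le i<dn/2).$$
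As $S_i\le M_i$, it follows that $\mathbb EA_i\le C'(dn)^{\theta+1/2}M_i^{-1/2}$.

If a vertex $v$ is added at step $i+1$, then $x^{h(1,v)}$ is $x$ times the value of the chosen half-edge. That value has conditional mean $A_i$. Vertex $1$ and the vertices never reached contribute $1$ each. Hence
$$\mathbb E\sum_v x^{h(1,v)}\le n+x\sum_{i<dn/2}\mathbb EA_i=O(n^{1+\theta}),$$
because $\sum_{i<dn/2}M_i^{-1/2}\le\sqrt{dn}$. ∎

## 3. The lower bound

Fix $\alpha\in\{\alpha^*,\widehat\alpha\}$ and put
$$a=\frac1{\lambda\alpha}<1,\qquad \rho=b\,a\,e^{1-a}=e^{-f(\alpha)/\alpha}\le1 .$$
Call a path with $j$ edges *light* if its weight is at most $aj$. Let $W_j$ be a sum of $j$ independent mean-one exponentials; its density is $z^{j-1}e^{-z}/(j-1)!$. Then
$$\frac{\rho^j}{ej}\le b^j\,\mathbb P(W_j\le aj)\le\rho^j.\tag{2}$$
The upper bound is Markov's inequality for $e^{-(1/a-1)W_j}$, whose mean is $a^j$. The lower bound follows from $\mathbb P(W_j\le aj)\ge e^{-aj}(aj)^j/j!$ and $j!\le ej(j/e)^j$.

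### 3.1 Two lemmas

**Lemma 3.** *Give the complete $b$-ary tree of depth $\ell\ge1$ independent mean-one exponential edge weights. The probability $q$ that some root-to-leaf path is light satisfies $q\ge\rho^\ell/(6\ell^3)$.*

*Proof.* Call a root-to-leaf path *good* if, for every $j\le \ell$, its last $j$ edges form a light path. Let $X$ be the number of good paths.

A finite real sequence with nonpositive sum has a cyclic shift whose partial sums are all nonpositive: start just after a maximal partial sum. Apply this to the weights minus $a$, read upwards from the leaf. By exchangeability and (2),
$$\mathbb EX\ge \frac{b^\ell\,\mathbb P(W_\ell\le a\ell)}{\ell}\ge\frac{\rho^\ell}{e\ell^2}.$$

Condition on a given path being good. At most $b^j$ root-to-leaf paths differ from it in exactly their last $j$ edges. Each is good with conditional probability at most $\mathbb P(W_j\le aj)\le b^{-j}$. Summing over $1\le j\le\ell$ gives $\mathbb EX^2\le(\ell+1)\mathbb EX$. Therefore
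$$q\ge\mathbb P(X>0)\ge\frac{(\mathbb EX)^2}{\mathbb EX^2}\ge\frac{\rho^\ell}{e\ell^2(\ell+1)}\ge\frac{\rho^\ell}{6\ell^3}.\qquad∎$$

**Lemma 4.** *Fix a possible path $P$ with $j\ge1$ edges, specified by its pairs of half-edges. Condition on $P$ being present and on its edge weights, and suppose their sum is at most $t$. The probability that $P$ is not a geodesic is at most $d^2(j+1)^2e^{\lambda t}/n$.*

*Proof.* If $P$ is not a geodesic, then the geodesic between its endpoints contains a *detour* of weight at most $t$. By this we mean a path joining two vertices of $P$ that has no edge or inner vertex in $P$.

A detour with $i$ edges has $i-1$ vertices outside $P$, so $i+j\le n$. It is determined by its first half-edge and by which of the other $b$ half-edges it takes at each inner vertex. There are at most $d(j+1)b^{i-1}$ such lists of instructions.

Fix one list and follow it, exposing edges as we go. Suppose the first $i-1$ edges lead to distinct vertices outside $P$. The last partner is then uniform among $dn-2(i+j-1)-1\ge n$ half-edges. At most $d(j+1)$ of these belong to vertices of $P$. The weights of the exposed edges are independent of the conditioning. So the expected number of detours of weight at most $t$ is at most $d^2(j+1)^2/n$ times
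$$\sum_{i\ge1}b^{i-1}\,\mathbb P(W_i\le t)=\int_0^t e^{bz}e^{-z}\,dz\le e^{\lambda t}.\qquad∎$$

### 3.2 Proof of Theorem 1(b)

Let $n$ be large and set
$$\ell=\big\lceil\sqrt{\log n}\,\log\log n\big\rceil,\qquad r=\Big\lfloor\frac{\alpha(\log n-3d\ell)}{\ell}\Big\rfloor,\qquad k=r\ell,\qquad N=\lceil b^\ell\rho^{-k}\rceil .$$
Since $0\le f(\alpha)\le1$, $\lambda a=1/\alpha$ and $b=1+\lambda$, we have
$$\rho^{-k}\le e^{\lambda ak}\le ne^{-3d\ell},\qquad N\le2b^\ell\rho^{-k},\qquad b\le e^{\lambda}.\tag{3}$$

Define a set $U$ of sources and an initial length $s$ as follows.

- If $\alpha=\widehat\alpha$, let $U=\{1,\dots,N\}$ and $s=0$. Note that $N\le n$ by (3).
- If $\alpha=\alpha^*$, let $U=\{1\}$ and $s=\ell$. Here $\rho=1$ and $N=b^\ell$.

In both cases $|U|\,b^s=N$. A *candidate* is a path with $s+k$ edges starting in $U$, whose first $s$ edges have total weight at most $2\ell$ and whose last $k$ edges form a light path.

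We show that w.h.p. every candidate is a geodesic, and that w.h.p. a candidate exists. Together these give $H\ge k=\alpha\log n-O(\ell)$, which is (b).

**Every candidate is a geodesic.** In any $d$-regular multigraph, at most $|U|\,d\,b^{s+k-1}\le2Nb^k$ paths with $s+k$ edges start in $U$. By (2) and (3), the expected number of candidates is at most $2N\rho^k\le4b^\ell$. Each has weight at most $ak+2\ell$. By Lemma 4 and (3), the expected number of candidates that are not geodesics is at most
$$4b^\ell\cdot d^2(s+k+1)^2\,\frac{e^{\lambda ak+2\lambda\ell}}{n}=O\big(k^2e^{3\lambda\ell-3d\ell}\big)=O\big(k^2e^{-6\ell}\big)=o(1).$$

**A candidate exists.** Begin with nothing exposed. Call a vertex *used* if it lies in $U$ or on an exposed edge.

To *grow a block* at a used vertex, expose the partners of $b$ of its free half-edges. Then expose the partners of the $b$ remaining half-edges at each vertex found, and continue for $\ell$ generations in all. Abandon the block as soon as a partner belongs to an already used vertex. This takes at most $2b^\ell$ exposures. A completed block is a complete $b$-ary tree of depth $\ell$.

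We first choose $N$ *starting vertices*. If $s=0$, they are the vertices of $U$. If $s=\ell$, grow an initial block at vertex $1$, without looking at its weights, and take its $N$ leaves. (If this block is abandoned, give up.)

A *trial* begins at a starting vertex and repeats the following $r$ times:

> Grow a block at the current vertex, look at its weights, and move to a leaf along a light root-to-leaf path.

The trial stops and fails if a block is abandoned or has no such path. A successful trial produces a light path with $k$ edges. A trial can touch another starting vertex only through the exposure that makes it abandon a block, so it touches at most one. We can therefore run $\lceil N/2\rceil$ trials in succession, each from a starting vertex untouched by earlier trials.

Each trial makes at most $B=2rb^\ell$ exposures, so at most $3NB$ vertices are ever used. An unused vertex has all $d$ half-edges free. Hence each exposure hits a used vertex with conditional probability at most $\delta=3NB/n$. By (3),
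$$B\delta=\frac{12Nr^2b^{2\ell}}n\le24r^2e^{-6\ell}=o(1).$$
In particular, the initial block, if there is one, is completed w.h.p.

The weights in each new block are independent of the past. So, whatever happened earlier, each trial succeeds with probability at least $(1-\delta)^Bq^r\ge q^r/2$, with $q$ as in Lemma 3. The probability that all trials fail is therefore at most $\exp(-Nq^r/4)$. By Lemma 3,
$$Nq^r\ge b^\ell(6\ell^3)^{-r}\to\infty,$$
because $r\log(6\ell^3)=O(\sqrt{\log n})=o(\ell)$. Thus w.h.p. some trial succeeds.

If $s=0$, the path of the first successful trial is a candidate. If $s=\ell$, prefix to it the path in the initial block from vertex $1$ to its starting vertex. The $\ell$ weights on this prefix have not been looked at, so by Chebyshev's inequality their sum is w.h.p. at most $2\ell$. Again we obtain a candidate. This completes the proof of Theorem 1. ∎
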